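# The period function of $\ddot u+u^p-u^q=0$ has at most one critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the period function of $\ddot u+u^p-u^q=0$ for all real $p>q$. Apart from three isochronous cases, it has at most one critical point, counted with multiplicity, and two explicit signs decide whether it has one. This gives the global bifurcation diagram of the family, which was the subject of a conjecture of Mañosas, Rojas and Villadelprat. It also gives the exact criticality at the outer boundary for every parameter. The main step writes the derivative of the period as the Laplace transform of a function with at most one sign change.

## 1. Introduction

For $\mu=(q,p)\in\Lambda=\{(q,p)\in\mathbb R^2:p>q\}$ consider
$$\ddot u+u^p-u^q=0,\qquad u>0. \tag{1}$$
With $u=x+1$ this is the power-like family of Rojas [R1]. Put
$$a=p+1,\qquad b=q+1,\qquad k=p-q,\qquad V(u)=\int_1^u(s^p-s^q)\,ds .$$
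The orbit $\frac12\dot u^2+V(u)=h$ is periodic for $0<h<h_0$, where $h_0=\infty$ if $b\le 0\le a$ and $h_0=1/b-1/a$ otherwise. Its period is
$$T(h)=\sqrt2\int_{V<h}(h-V(u))^{-1/2}\,du .$$
The orbit is *critical* if $h$ is an isolated zero of $T'$.

Let $\Pi_\mu\subset\mathbb{RP}^2$ be the outer boundary of the period annulus, and let $d_H$ be the Hausdorff distance. As in [R1], the *criticality at the outer boundary* is
$$\operatorname{Crit}(\hat\mu)=\inf_{\varepsilon,\eta>0}\ \sup_{|\mu-\hat\mu|\le\eta}\#\{\text{critical orbits }\gamma\text{ for the parameter }\mu:\ d_H(\gamma,\Pi_{\hat\mu})\le\varepsilon\}.$$

Define two continuous functions on $\Lambda$:
$$\Delta=2p^2+7pq+2q^2-p-q-1,\qquad 
B=\begin{cases}q\,(p+2q+1),&q\ge-1,\\ 1-p,&q\le-1.\end{cases}$$
Let $\Gamma_B=\{B=0\}$. The common zeros of $\Delta$ and $B$ are $(q,p)=(0,1)$, $(-\frac12,0)$ and $(-3,1)$. These are the three known isochronous centers of the family.

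### Previous results

For $q=1$ the period is increasing. This is due to Miyamoto and Yagasaki [MY] for integer $p$ and to Yagasaki [Y] for real $p$; see also [BDL]. The recent classifications for quasilinear equations in [GMN, LLT] meet the family (1) along this line.

Mañosas, Rojas and Villadelprat [MRV2] found regions of monotonicity in $\Lambda$. They studied the bifurcation of critical periods from the center, where $\Delta$ is the first period constant, and from the isochrones. They also proposed a conjectural global bifurcation diagram.

The outer boundary was studied in [MRV1, MRV3], in Theorem A of [R1], and then in Theorem A of [R2]. Together these papers prove $\operatorname{Crit}=0$ off $\Gamma_B$ and $\operatorname{Crit}=1$ on $\Gamma_B$, but leave the value undetermined at the following parameters:

- the line $q=-1$;
- the four points $(-\frac12,1.2017\ldots)$, $(-\frac13,1.1568\ldots)$, $(-2,1)$ and $(-\frac23,\frac13)$;
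- the three isochrones.

These criticality results are local. They do not bound the number of critical orbits in the whole annulus.

### New results

**Theorem 1.** *For every $(q,p)\in\Lambda$, the following holds on the whole interval $(0,h_0)$.*

1. *If $\Delta=B=0$, then $T$ is constant.*
2. *If $\Delta\ge0$ and $B\ge0$, not both zero, then $T'>0$.*
3. *If $\Delta\le0$ and $B\le0$, not both zero, then $T'<0$.*
4. *If $\Delta>0>B$, then $T'$ has exactly one zero, and $T''<0$ there.*
5. *If $\Delta<0<B$, then $T'$ has exactly one zero, and $T''>0$ there.*

Thus the global bifurcation diagram is $\{\Delta=0\}\cup\Gamma_B$, and multiple critical orbits never occur.

**Theorem 2.** *For every $\hat\mu\in\Lambda$, we have $\operatorname{Crit}(\hat\mu)=1$ if $\hat\mu\in\Gamma_B$, and $\operatorname{Crit}(\hat\mu)=0$ otherwise.*

Theorem 2 contains Theorem A of [R1] and Theorem A of [R2], and settles all the cases listed above. We do not treat Loud's family, the other application in those papers.

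### Two quoted results

**Schaaf's criterion** [S]. *Let $f$ be analytic on an open interval, with a unique zero $u_0$, and let $f'(u_0)>0$. Suppose that $5f''^2-3f'f'''>0$ wherever $f'>0$, and that $ff''<0$ wherever $f'=0$. Then the period of the orbits of $\ddot u+f(u)=0$ around $u_0$ has positive derivative with respect to the energy.*

**The Thorin–Bondesson theorem** ([B1]; [B2, Chapter 5]). *Let $\beta,c>0$ and $0<\xi\le1$. The probability density proportional to $y^{\beta-1}e^{-cy^\xi}$ on $(0,\infty)$ is a generalized gamma convolution. That is, there are $\kappa\ge0$ and a positive measure $U$ on $(0,\infty)$ such that, for $s\ge0$,*
$$\psi(s):=\int_0^\infty y^{\beta-1}e^{-sy-cy^\xi}dy=\psi(0)\exp\Big(-\kappa s-\int\log(1+s/v)\,U(dv)\Big). \tag{2}$$

Rescaling $y$ shows that $-s\psi'(s)/\psi(s)\to\beta$ as $s\to\infty$. By (2) this quotient equals $\kappa s+\int\frac{s}{s+v}U(dv)$. Hence $\kappa=0$ and $U$ has total mass $\beta$.

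## 2. Reduction to a model integral

Let $\omega_s(z)=(e^{sz}-1)/s$, with $\omega_0(z)=z$. This is the Roussarie–Écalle compensator in a logarithmic variable. For $\theta\in[0,1]$ and $\delta\in\mathbb R$ set
$$\phi(x)=\omega_{1-\theta}(x)+\omega_\theta(-x),\qquad I(E)=\int_{\phi<E}e^{\delta x}(E-\phi(x))^{-1/2}dx\quad(E>0).$$
Then $\phi(0)=0$ and $\phi'(x)=e^{-\theta x}(e^x-1)$. For $0<\theta<1$,
$$\phi(x)=\frac{M(x)-1}{\theta(1-\theta)},\qquad M(x)=\theta e^{(1-\theta)x}+(1-\theta)e^{-\theta x}. \tag{3}$$
Define
$$\alpha=\delta+\tfrac32\theta,\qquad \beta=\tfrac32-\alpha,$$
$$\Delta^*=12\delta^2-12(1-2\theta)\delta+2-11\theta(1-\theta),\qquad B^*=(2\delta+\theta)(2\delta+\theta-1).$$
The symmetry
$$(\theta,\delta,x)\mapsto(1-\theta,-\delta,-x) \tag{4}$$
preserves $I$, $\Delta^*$ and $B^*$, and exchanges $\alpha$ and $\beta$.

**Theorem 3.** *Statements 1–5 of Theorem 1 hold for $I$ on $(0,\infty)$, with $\Delta^*,B^*$ in place of $\Delta,B$.*

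Let $x_-<0<x_+$ be the real roots of $\phi=E$. Near $[x_-,x_+]$, cut along this segment, take the branch of $(E-\phi)^{1/2}$ that is positive on the upper edge. Then $I$ is half the integral over a clockwise loop around the segment. The same applies to $T$. Differentiating with the loop fixed gives
$$I'(E)=-\frac14\oint \frac{e^{\delta z}\,dz}{(E-\phi(z))^{3/2}},\qquad T'(h)=-\frac{\sqrt2}4\oint\frac{du}{(h-V(u))^{3/2}}. \tag{5}$$

**Lemma 4.** *Theorem 3 implies Theorem 1 for $p\ge-1$.*

*Proof.* In terms of $a$ and $b$,
$$\Delta=2a^2+7ab+2b^2-12(a+b)+12. \tag{6}$$

*Case $b\le0\le a$.* Take $\theta=-b/k$, $\delta=1/k$ and $u=e^{x/k}$. Then $V(u)=\phi(x)/k$, so
$$T(h)=\sqrt{2/k}\;I(kh). \tag{7}$$
Substitution gives $k^2\Delta^*=\Delta$ and $k^2B^*=(1-q)B$, where $1-q>0$.

*Case $0<b<a$.* Take $\theta=b/a$ and $\delta=1/a-\frac32\theta$. For $\ell>0$ put
$$h=h_0(1-e^{-\ell}),\qquad E=\frac{e^{(1-\theta)\ell}-1}{\theta(1-\theta)},\qquad u=e^{(x-\ell)/a}.$$
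The map $h\mapsto E$ is an increasing analytic diffeomorphism from $(0,h_0)$ onto $(0,\infty)$. Since $ah_0=(1-\theta)/\theta$, formula (3) gives
$$a\,(h-V(u))=\frac{e^{\theta(x-\ell)}}{\theta}-e^{x-\ell}-\frac{1-\theta}{\theta}e^{-\ell}=(1-\theta)e^{\theta x-\ell}\,(E-\phi(x)).$$
Substituting in (5), we obtain
$$T'(h)=\sqrt{2a}\,(1-\theta)^{-3/2}e^{(3/2-1/a)\ell}\,I'(E).$$
Here $a^2\Delta^*=\Delta$ and $a^2B^*=2B$.

In both cases $T'$ is a positive analytic multiple of $I'$ after an increasing change of variable, and $\Delta^*,B^*$ have the signs of $\Delta,B$. ∎

## 3. Parameters covered by Schaaf's criterion

Schaaf's criterion was already applied to this family in [MRV2]. We verify the case we need.

**Lemma 5.** *(a) If $q\le-1$ and $p<0$, then $T'>0$.*

*(b) If $\alpha\le0$ or $\beta\le0$, then $I'>0$.*

*Proof.* (a) Let $f=u^p-u^q$, $n=1-q\ge2$ and $Z=(p/q)u^k>0$. Then
$$f'=|q|u^{q-1}(1-Z),\qquad f''=-|q|u^{q-2}\big(n-(n-k)Z\big).$$
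Where $f'=0$ we have $u^k=q/p>1$, so $f>0>f''$. Where $f'>0$, put $W=Z/(1-Z)>0$. Then
$$-\frac{uf''}{f'}=n+kW,\qquad \frac{u^2f'''}{f'}=n(n+1)+k(2n-k+1)W .$$
Therefore
$$\frac{u^2(5f''^2-3f'f''')}{f'^2}=n(2n-3)+k(4n+3k-3)W+5k^2W^2>0,$$
and the criterion applies.

(b) By (4) we may assume $\beta\le0$, that is, $\delta\ge\frac32(1-\theta)$. If $\delta>0$, then (7) holds with $a=(1-\theta)/\delta\in[0,\frac23]$ and $b=-\theta/\delta\le0$, so (a) applies. If $\delta=0$, then $\theta=1$ and $\sqrt2\,I$ is the period function for $f=1-e^{-x}$. Here $f'>0$ and $5f''^2-3f'f'''=2e^{-2x}>0$. ∎

If $p<-1$, then $B>0$, and $\Delta>0$ by (6). So Lemma 5(a) proves Theorem 1 in that case, and it remains to prove Theorem 3.

## 4. The derivative as a Laplace transform

Throughout this section, $0\le\theta\le\frac12$ and $\alpha,\beta>0$. Put
$$\mathcal E(\zeta)=\frac{\omega_\theta(\zeta)}{1-\theta},\qquad \Phi(\zeta)=\int_{\mathbb R}e^{\delta x}\big(\phi(x)-\mathcal E(\zeta)\big)^{-3/2}dx,$$
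using the principal branch. The map $\mathcal E$ restricts to an increasing diffeomorphism of $(0,\infty)$. The integrand of $\Phi$ is $O(e^{-\beta x})$ as $x\to+\infty$ and $O(e^{\alpha x})$ as $x\to-\infty$. Hence $\Phi$ is holomorphic wherever $\mathcal E(\zeta)\notin[0,\infty)$.

### 4.1. Moving the contour

**Lemma 6.** *For $t>0$,*
$$I'(\mathcal E(t))=\tfrac12\operatorname{Im}\big[e^{2\pi i\alpha}\,\Phi(t+2\pi i)\big].$$

*Proof.* We first show that $\phi$ takes no value in $[0,\infty)$ on the strip $0<\operatorname{Im}z\le2\pi$. With $S(y)=(\sin y)/y$ and $S(0)=1$,
$$\operatorname{Im}\phi(x+iy)=y\,e^{-\theta x}\big[e^xS((1-\theta)y)-S(\theta y)\big].$$
If $\theta=\frac12$ and $y=2\pi$, then $\phi=-4-4\cosh(x/2)<0$. Otherwise $S(\theta y)>0$, and $\phi$ is real exactly on the curve
$$e^x=\frac{S(\theta y)}{S((1-\theta)y)},\qquad 0<y<\frac{\pi}{1-\theta}.$$
This curve avoids the zero set $2\pi i\mathbb Z$ of $\phi'$, so $\phi$ is strictly monotone along it. As $y\to0$ we have $x=O(y^2)$ and $\phi\sim-y^2/2$. Hence $\phi<0$ on the whole curve, as required.

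Consequently, for $E>0$, the first integrand in (5) extends holomorphically to $\{|\operatorname{Im}z|\le2\pi\}\setminus[x_-,x_+]$. It is given by the principal branch above the real axis and by its negative below.

Expand the loop to the rectangle with vertices $\pm R\pm2\pi i$ and let $R\to\infty$. The vertical sides contribute $O(e^{-\alpha R}+e^{-\beta R})$. The horizontal sides give complex conjugate contributions. Thus
$$I'(E)=-\tfrac12\operatorname{Re}\int_{\mathbb R}e^{\delta(x+2\pi i)}\big(E-\phi(x+2\pi i)\big)^{-3/2}dx. \tag{8}$$

For $\theta>0$ we have $M(x+2\pi i)=e^{-2\pi i\theta}M(x)$ and
$$\theta(1-\theta)\big(\phi(x)-\mathcal E(\zeta)\big)=M(x)-e^{\theta\zeta}. \tag{9}$$
It follows that
$$\mathcal E(t)-\phi(x+2\pi i)=e^{i\pi(1-2\theta)}\big(\phi(x)-\mathcal E(t+2\pi i)\big),$$
and that the last factor has argument in $[-\pi(1-2\theta),0]$. For $\theta=0$ the same identity is immediate, and the last factor has argument in $(-\pi,0)$.

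In both cases the integral in (8), at $E=\mathcal E(t)$, therefore equals
$$e^{2\pi i\delta-\frac32i\pi(1-2\theta)}\,\Phi(t+2\pi i)=i\,e^{2\pi i\alpha}\,\Phi(t+2\pi i).$$
The lemma follows. ∎

### 4.2. A kernel with monotone argument

For the rest of this section let $\theta<\frac12$. Define
$$G(\zeta)=G_\theta(\zeta)=\int_0^\infty Y^{\beta-1}\exp\big(Y+Y\omega_\theta(\zeta-\log Y)\big)\,dY .$$
We have $\operatorname{Re}\omega_\theta(z)\le\omega_\theta(\operatorname{Re}z)\le\omega_{1/2}(\operatorname{Re}z)$. So the integrand is bounded in modulus by
$$Y^{\beta-1}\exp\big(-Y+2e^{\operatorname{Re}\zeta/2}\sqrt Y\big).$$
Hence $G$ is entire, and for fixed $\beta$ we have $G_\theta\to G_0$ locally uniformly as $\theta\to0$. Moreover, $G$ is positive and increasing on $\mathbb R$, and
$$|G(\zeta)|\le G(\operatorname{Re}\zeta). \tag{10}$$

Let $\Sigma=\{\pi<\operatorname{Im}\zeta<\pi/\theta\}$, with $\pi/0=\infty$. This set contains the line $\operatorname{Im}\zeta=2\pi$.

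**Lemma 7.** *The function $G$ has no zeros in $\Sigma$. It has a continuous argument $A$ on $\Sigma$ that is strictly increasing along horizontal lines and satisfies*
$$0<A(\zeta)<\beta\,\frac{\pi-\theta\operatorname{Im}\zeta}{1-\theta}\le\beta\pi .$$
*On each closed horizontal strip contained in $\Sigma$ there is a constant $C>0$ such that*
$$|G(\zeta)|\le G(0)\,(1+e^{C\operatorname{Re}\zeta}). \tag{11}$$

*Proof.* First let $\theta>0$. Put $\xi=1-\theta$ and $c=\theta^{-1}(\theta/\xi)^\xi$. The substitution $Y=\theta y/\xi$ gives
$$G(\zeta)=(\theta/\xi)^\beta\int_0^\infty y^{\beta-1}\exp\big(-y+c\,e^{\theta\zeta}y^\xi\big)\,dy .$$
Let $s=\exp((i\pi-\theta\zeta)/\xi)$. On the line $\operatorname{Im}\zeta=\pi/\theta$ we have $s>0$ and $e^{\theta\zeta}=-s^{-\xi}$. So $G(\zeta)=(\theta/\xi)^\beta s^\beta\psi(s)$ there, and (2) gives
$$G(\zeta)=(\theta/\xi)^\beta\psi(0)\,s^\beta\exp\Big(-\int\log(1+s/v)\,U(dv)\Big).$$
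By analytic continuation this holds on the strip in the $\zeta$-plane that corresponds to $|\arg s|<\pi$.

On $\Sigma$ we have $\arg s=(\pi-\theta\operatorname{Im}\zeta)/\xi\in(0,\pi)$. Hence $G\ne0$ on $\Sigma$. Since $U$ has mass $\beta$, a continuous argument of $G$ is
$$A(\zeta)=\int\big(\arg s-\arg(s+v)\big)\,U(dv).$$
The integrand lies in $(0,\arg s)$. For fixed $\arg s$ it is strictly decreasing in $|s|=e^{-\theta\operatorname{Re}\zeta/\xi}$. This proves the assertions about $A$.

Now consider $\theta=0$. By Hurwitz's theorem, $G_0$ has no zeros in $\operatorname{Im}\zeta>\pi$. The harmonic functions $A_\theta$ take values in $(0,\beta\pi)$. So along some sequence $\theta\to0$ they converge locally uniformly to an argument $A$ of $G_0$. The limit satisfies $0\le A\le\beta\pi$, and its horizontal derivative $\operatorname{Im}(G_0'/G_0)$ is nonnegative.

If this derivative vanished somewhere, the minimum principle would make $G_0'/G_0$ constant. This is impossible, because
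$$G_0(\zeta)=\int_0^\infty e^{\zeta Y}\,Y^{\beta-1}e^{Y-Y\log Y}dY$$
is entire and strictly log-convex on $\mathbb R$. Hence $A$ is strictly increasing along horizontal lines, and the bounds on $A$ are strict.

Finally, for every $\theta$, the function $A$ is bounded and harmonic on $\Sigma$. So $|G'/G|=|\nabla A|$ is bounded on closed substrips. By (10), $|G|\le G(0)$ on $\operatorname{Re}\zeta\le0$. Integrating $G'/G$ horizontally from the imaginary axis gives (11). ∎

**Lemma 8.** *For $\zeta\in\Sigma$,*
$$\Phi(\zeta)=K\int_0^\infty X^{\alpha-1}e^{-X}G(\zeta+\log X)\,dX,\qquad K=\frac{(1-\theta)^{3/2}}{\Gamma(3/2)}. \tag{12}$$

*Proof.* First take $\zeta$ real and negative. Then $\phi-\mathcal E(\zeta)>0$, and Euler's integral gives
$$\Phi(\zeta)=K\int_{\mathbb R}\int_0^\infty\rho^{3/2}e^{\delta x}\,e^{-\rho(1-\theta)(\phi(x)-\mathcal E(\zeta))}\,\frac{d\rho}{\rho}\,dx .$$
Substitute $X=\rho e^{(1-\theta)x}$ and $Y=\rho e^{-\theta x}$. Then $\frac{d\rho}\rho\,dx=\frac{dX}X\frac{dY}Y$ and $\rho^{3/2}e^{\delta x}=X^\alpha Y^\beta$. By (9), or directly when $\theta=0$,
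$$\rho(1-\theta)\big(\phi(x)-\mathcal E(\zeta)\big)=X-Y-Y\omega_\theta(\zeta+\log X-\log Y).$$
Tonelli's theorem now gives (12) for $\zeta<0$, with both sides finite.

The right side of (12) is holomorphic on $\{\operatorname{Re}\zeta<0\}$, by (10) and the monotonicity of $G$ on $\mathbb R$. It is holomorphic on $\Sigma$ by (11). The left side is holomorphic on both sets, since $\operatorname{Re}\mathcal E<0$ on the first and $\operatorname{Im}\mathcal E>0$ on the second. The union of the two sets is connected, so the identity theorem completes the proof. ∎

### 4.3. Counting zeros

**Proposition 9.** *Let $0\le\theta<\frac12$ and $\alpha,\beta>0$. Then $I'$ has at most one zero in $(0,\infty)$. At such a zero, $I''<0$ if $\delta\le\frac{1-\theta}2$, and $I''>0$ if $\delta>\frac{1-\theta}2$.*

*Proof.* Combine Lemmas 6 and 8, and put $\lambda=e^{-t}$ and $X=\lambda r$. This gives
$$I'(\mathcal E(t))=\tfrac12K\lambda^\alpha J(\lambda),\qquad J(\lambda)=\int_0^\infty e^{-\lambda r}g(r)\,dr,$$
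where
$$g(r)=r^{\alpha-1}\,|G(\log r+2\pi i)|\,\sin\Theta(r),\qquad \Theta(r)=2\pi\alpha+A(\log r+2\pi i).$$
By (11), $J$ converges and can be differentiated under the integral sign for all $\lambda>0$. By Lemma 7, $\Theta$ is strictly increasing and
$$2\pi\alpha<\Theta<2\pi\alpha+\pi\beta\,\frac{1-2\theta}{1-\theta}=\pi\Big(3-\frac\beta{1-\theta}\Big).$$

Suppose $\delta\le\frac{1-\theta}2$, that is, $\beta\ge1-\theta$. Then $0<\Theta<2\pi$. If $g$ has no zero, neither has $J$. Otherwise there is $r_0$ with $g>0$ on $(0,r_0)$ and $g<0$ on $(r_0,\infty)$. As in Laguerre's proof of the rule of signs,
$$\frac d{d\lambda}\big(e^{\lambda r_0}J(\lambda)\big)=\int_0^\infty(r_0-r)\,g(r)\,e^{\lambda(r_0-r)}dr>0 .$$
So $J$ has at most one zero, and $J'>0$ there. Since $d\lambda/dE<0$, we get $I''<0$ at the corresponding energy.

Suppose instead $\delta>\frac{1-\theta}2$. Then $\alpha>\frac12$, so $\pi<\Theta<3\pi$. The same argument applies to $-g$. ∎

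## 5. Proof of Theorems 3 and 1

By (4) we may assume $\theta\le\frac12$.

### The case $\theta=\frac12$

Here $B^*=4\delta^2-\frac14$ and $\Delta^*=3B^*$. If $|\delta|\ge\frac34$, then $I'>0$ by Lemma 5(b).

If $|\delta|<\frac34$, Lemma 6 applies. The number $\mathcal E(t+2\pi i)$ is real and negative, so $\Phi(t+2\pi i)>0$. Hence $I'$ has everywhere the sign of $\sin2\pi\alpha=-\cos2\pi\delta$. This is the sign of $B^*$, including the value zero.

### The case $\theta<\frac12$

By Lemma 5(b), the conclusion of Proposition 9 holds for every $\delta\in\mathbb R$. We combine it with the behavior of $I$ at the two ends.

*Small energy.* We have
$$\phi=\frac{x^2}2+\frac{c_3x^3}6+\frac{c_4x^4}{24}+\cdots,\qquad c_3=1-2\theta,\quad c_4=1-3\theta(1-\theta).$$
The increasing analytic solution of $\phi(x)=w^2/2$ is
$$x(w)=w-\frac{c_3}6w^2+\frac{5c_3^2-3c_4}{72}w^3+\cdots .$$
So the coefficient of $w^2$ in $m(w)=e^{\delta x(w)}x'(w)$ is $\Delta^*/24$, and
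$$I(E)=\sqrt2\int_{-\pi/2}^{\pi/2}m\big(\sqrt{2E}\sin\tau\big)\,d\tau=\sqrt2\,\pi\Big(1+\frac{\Delta^*}{24}E+O(E^2)\Big).$$
Thus $I$ is analytic at $E=0$, and $I'(0)$ has the sign of $\Delta^*$.

*Large energy.* The roots of $B^*$, as a polynomial in $\delta$, are $\delta_1=-\theta/2$ and $\delta_2=(1-\theta)/2$. For $\varepsilon\ge0$, Tonelli's theorem gives
$$\int_0^\infty\frac{I(E)\,dE}{(1+E)^{1+\varepsilon}}=C_\varepsilon\int_{\mathbb R}\frac{e^{\delta x}\,dx}{(1+\phi(x))^{1/2+\varepsilon}},\qquad 0<C_\varepsilon<\infty .$$
If $\delta_1<\delta<\delta_2$, the right side is finite for $\varepsilon=0$. Since $I>0$, it follows that $I'$ is negative somewhere. If $\delta\notin[\delta_1,\delta_2]$, the right side is infinite for small $\varepsilon>0$, so $I$ is unbounded.

*Classification.* We compute
$$\Delta^*(\delta_1)=(1-2\theta)(2-\theta)>0,\qquad \Delta^*(\delta_2)=-(1-2\theta)(1+\theta)<0 .$$
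Hence the roots $\delta_\pm$ of $\Delta^*$ satisfy $\delta_1<\delta_-<\delta_2<\delta_+$. By Proposition 9, a critical point of $I$, if there is one, is unique and nondegenerate. It is a global maximum when $\delta\le\delta_2$ and a global minimum when $\delta>\delta_2$. This gives the following table.

| Range of $\delta$ | Signs | Information from the ends | Conclusion |
|---|---|---|---|
| $\delta<\delta_1$ | $\Delta^*>0,\ B^*>0$ | $I$ unbounded | $I'>0$ |
| $\delta_1<\delta<\delta_-$ | $\Delta^*>0>B^*$ | $I'(0)>0$, and $I'<0$ somewhere | one maximum |
| $\delta_-<\delta\le\delta_2$ | $\Delta^*<0,\ B^*\le0$ | $I'(0)<0$ | $I'<0$ |
| $\delta_2<\delta<\delta_+$ | $\Delta^*<0<B^*$ | $I'(0)<0$, and $I$ unbounded | one minimum |
| $\delta>\delta_+$ | $\Delta^*>0,\ B^*>0$ | $I'(0)>0$ | $I'>0$ |

By continuity in $\delta$, we have $I'\ge0$ for $\delta\in\{\delta_1,\delta_+\}$ and $I'\le0$ for $\delta=\delta_-$. Any zero of $I'$ in $(0,\infty)$ is simple, so these inequalities are strict there.

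This proves Theorem 3. With Lemmas 4 and 5(a), it proves Theorem 1. ∎

## 6. Proof of Theorem 2

Theorem 1 gives $\operatorname{Crit}(\hat\mu)\le1$ for every $\hat\mu$. Note that $h_0:\Lambda\to(0,\infty]$ is continuous and that $T_\mu'(h)$ is jointly continuous. Let
$$\mathcal D=\{(u,\dot u):u>0,\ \tfrac12\dot u^2+V_{\hat\mu}(u)<h_0(\hat\mu)\},$$
so that $\Pi_{\hat\mu}$ is the boundary of $\mathcal D$ in $\mathbb{RP}^2$.

**Lemma 10.** *Let $\mu_n\to\hat\mu$, $0<h_n<h_0(\mu_n)$ and $h_n\to h_0(\hat\mu)$. Then the orbits $\gamma_n$ with parameter $\mu_n$ and energy $h_n$ converge to $\Pi_{\hat\mu}$ in the Hausdorff distance.*

*Proof.* Let $\mathcal D_n$ be the closed disc bounded by $\gamma_n$. Every compact subset of $\mathcal D$ lies in the interior of $\mathcal D_n$ for large $n$. Also, every accumulation point of a sequence $z_n\in\mathcal D_n$ lies in $\overline{\mathcal D}$, for the following reasons.

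- If $\hat q\le-1\le\hat p$, then $\mathcal D$ is the whole half-plane $u>0$.
- If $\hat q>-1$, the discs $\mathcal D_n$ are uniformly bounded, and $V_\mu(u)$ is jointly continuous up to $u=0$.
- If $\hat p<-1$, then $|\dot u|$ and $1/u$ are uniformly bounded on the discs $\mathcal D_n$, and $\overline{\mathcal D}$ contains the point at infinity of the $u$-axis.

Hence the orbits $\gamma_n$ accumulate only on $\partial\mathcal D$. Conversely, a connected neighborhood of a point of $\partial\mathcal D$ contains a point of $\mathcal D$ and a point outside $\overline{\mathcal D}$. It therefore meets $\gamma_n$ for large $n$. Compactness of $\mathbb{RP}^2$ gives the claim. ∎

In particular, $\Pi_\mu$ varies continuously on all of $\Lambda$, as the definition of criticality in [R1] requires. We now distinguish three cases.

*Case $B(\hat\mu)\ne0$.* By Theorem 1 there is $h_1<h_0(\hat\mu)$ with $B(\hat\mu)\,T'_{\hat\mu}(h_1)>0$. This inequality persists for $\mu$ near $\hat\mu$. To the left of a critical point, $T_\mu'$ has the sign of $-B(\mu)$. So any critical energy is less than $h_1$. For $\mu$ near $\hat\mu$ the critical orbits therefore stay in a fixed compact subset of $\mathcal D$, and $\operatorname{Crit}(\hat\mu)=0$.

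*Case $B(\hat\mu)=0$ and $\Delta(\hat\mu)\ne0$.* The function $B$ takes both signs in every neighborhood of $\hat\mu$. Choose $\mu_n\to\hat\mu$ with $\Delta(\mu_n)B(\mu_n)<0$, and let $h_n$ be the critical energy given by Theorem 1.

For each fixed $h\in(0,h_0(\hat\mu))$, Theorem 1 gives $\Delta(\hat\mu)T'_{\hat\mu}(h)>0$. Hence $\Delta(\mu_n)T'_{\mu_n}(h)>0$ for large $n$, which means $h_n>h$. Thus $h_n\to h_0(\hat\mu)$, and Lemma 10 gives $\operatorname{Crit}(\hat\mu)=1$.

*Case $B(\hat\mu)=\Delta(\hat\mu)=0$.* The point $\hat\mu$ is a limit of points of $\Gamma_B$ at which $\Delta\ne0$. A diagonal choice from the previous case gives $\mu_n\to\hat\mu$ with critical energies $h_n\to h_0(\hat\mu)$. Lemma 10 again gives $\operatorname{Crit}(\hat\mu)=1$. ∎
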